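# Cosmological phase transitions from a functional measure with Standard Model cubic and quartic Higgs couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A field-dependent functional measure adds a logarithm to the Higgs potential. In the minimal model, a detectable gravitational wave signal requires a trilinear coupling between 2.0 and 2.7 times its Standard Model value, and a similar correlation was expected whenever only the scalar potential is modified. We extend the measure to all Standard Model fields, at the same order in the cutoff, and show that this expectation fails. We construct an everywhere regular measure that leaves both the cubic and the quartic self-couplings unchanged and keeps the vacuum stable. Within the approximations used for the minimal model, we prove that for one value of its remaining parameter the transition has $\alpha>0.04$, $\beta/H_*=35$ and a one-year signal-to-noise ratio above 2 at LISA. The signal measures the electroweak vacuum energy, which these two couplings do not fix.

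## I. Introduction

Colliders probe the Higgs potential through its first few derivatives at the minimum. A cosmological phase transition is sensitive to the whole potential between the symmetric and the broken phase. Whether gravitational wave (GW) detectors can go beyond self-coupling measurements depends on how tightly these two pieces of information are linked.

Berganholi et al. [1] studied this link for a potential generated by a non-trivial path integral measure [2]. They found a signal at LISA, DECIGO or BBO for $2.0\le\kappa_3\le2.7$, where $\kappa_3$ is the trilinear coupling in units of its tree-level Standard Model (SM) value. They expected the same qualitative picture in any model that modifies only the scalar sector. Large shifts of $\kappa_3$ are indeed typical [3–6]. If they were unavoidable, the precision of about 15% projected for the HL-LHC with FCC-ee [7] would settle whether such a signal can exist.

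Some exceptions are known. Huang et al. [8] found first-order transitions with a suppressed trilinear using operators up to dimension ten. They approximated the thermal correction by a mass term and did not compute nucleation. Abu-Ajamieh and Okada [9] obtained a LISA signal with an unchanged trilinear, at the cost of a large shift in the quartic coupling. A signal with SM-like couplings can also come from an additional scalar field [10]. We know of no earlier demonstration of a detectable signal with no new field and with both self-couplings unchanged.

The purpose of this work is to give one. For every cutoff $\Lambda\ge0.6$ TeV we construct such a measure and show that its signal passes the LISA criterion of Ref. [1]. Double and triple Higgs production are then SM-like at leading order, so no measurement of the cubic and quartic couplings can exclude the signal. We use the fact that transitions become slow near the metastability boundary [11], and turn it into a proof by bounding the bounce. No scan or numerical bounce solution is used.

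Section II introduces the measure, and section III the potential and its physicality conditions. Section IV bounds the transition parameters, and section V gives the GW spectrum. The results are assembled in section VI, and we conclude in section VII.

## II. Functional measure for the Standard Model fields

In Refs. [1,2] the measure contains the factor $\sqrt{\mathrm{Det}\,G}$. The ultralocal metric $G$ is expanded in inverse powers of $\Lambda$, independently of the kinetic terms. With $\delta^{(4)}(0)=\Lambda^4/4\pi^2$, this adds $-(\Lambda^4/8\pi^2)\ln\det G$ to the potential.

The combination $\phi^2=2\varphi^\dagger\varphi$ is a gauge singlet, so it may enter the metric of any multiplet. At order $\Lambda^{-2}$ we multiply the flat metric of multiplet $j$ by $1+c_j\phi^2/\Lambda^2$. For anticommuting fields the Jacobian is inverted [13]. The only effect is again a potential,

$$V_{\rm meas}=\frac{\Lambda^4}{8\pi^2}\sum_j\sigma_jN_j\ln\left(1+c_j\frac{\phi^2}{\Lambda^2}\right).\tag{1}$$

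Here $\sigma_j=+1$ for fermions and $-1$ for bosons, and $N_j$ counts real integration variables per point. There are four for each Weyl fermion and four for each gauge generator. We keep the ghost measure flat.

The model of Ref. [1] is a single term with $\sigma N=-1$ and $c=-C<0$. Its metric degenerates at $\phi=\Lambda/\sqrt C$, and its potential is complex beyond that point. We call a measure *regular* if all $c_j\ge0$, so that neither problem occurs.

We divide the SM fields into three flavour-universal groups, each with a single coefficient:

| $j$ | Fields | $\sigma_jN_j$ |
|---|---|---|
| 1 | quarks and lepton doublets | $+168$ |
| 2 | gauge and Higgs bosons | $-52$ |
| 3 | right-handed leptons | $+12$ |

## III. Zero temperature effective potential and physicality conditions

We take $v=246$, $m_h=125$, $m_W=80.36$, $m_Z=91.19$ and $m_t=173.1$ GeV. Potentials are given in units of $\rho_v=m_h^2v^2/8=1.182\times10^8\ \mathrm{GeV}^4$, as functions of $x=\phi^2/v^2$, and we write $z=1-x$.

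As in Ref. [1], we include the $W$, $Z$ and top loops and keep $v$ and $m_h$ fixed. The potential is then

$$V_0(x)=-2x+x^2-b\,\ell(x)+U(x),\qquad \ell=x^2\left(\ln x-\tfrac32\right)+2x,\tag{2}$$

with $b=0.1382$. The measure contributes $U(x)=W(x)-W(0)$, where

$$W=k\sum_j\sigma_jN_j\left[\ln(1-a_jz)+a_jz+\tfrac12a_j^2z^2\right]=-\sum_{n\ge3}w_nz^n .\tag{3}$$

We have defined

$$k=\frac{\Lambda^4}{8\pi^2\rho_v},\qquad q_j=\frac{c_jv^2}{\Lambda^2},\qquad a_j=\frac{q_j}{1+q_j},\qquad w_n=\frac kn\sum_j\sigma_jN_ja_j^n .$$

The measure raises the electroweak vacuum, relative to the origin, by $u=U(1)$. The remaining vacuum energy difference is

$$\Delta=V_0(0)-V_0(1)=1+b/2-u.\tag{4}$$

**Higgs self-couplings.** Expanding around $\phi=v$ gives the shifts from the one-loop SM values,

$$\delta\kappa_3=2w_3,\qquad \delta\kappa_4=12w_3-16w_4.\tag{5}$$

Both vanish if and only if $w_3=w_4=0$. With at most two distinct non-zero $a_j$, this forces $W\equiv0$. Three scales are therefore the minimum, and a regular measure needs both bosons and fermions.

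Set $(a_1,a_2,a_3)=a\,(r_1,1,r_3)$. The two conditions become

$$168r_1^3+12r_3^3=52=168r_1^4+12r_3^4.\tag{6}$$

After eliminating $r_3$, the remaining equation changes sign between $r_1=0.507$ and $0.508$. The solution is $r_1\simeq0.5071$, $r_3\simeq1.3587$, and $a\in(0,1/r_3)$ stays free.

From Eq. (3), $W'=kz^2\sum_j\sigma_jN_ja_j^3/(1-a_jz)$. Over a common denominator, the sum has a quadratic numerator, and Eq. (6) gives it a double zero at $z=0$. Hence

$$W'(x)=\frac{Dz^4}{\prod_j(1+q_jx)},\qquad D=\frac{52(1-r_1)(r_3-1)\,ka^5}{\prod_j(1-a_j)}.\tag{7}$$

Both $D$ and $W'$ increase with $a$, and $u$ runs from $0$ to $\infty$. We use $D$ as the free parameter.

For $\Lambda=0.6$ TeV and $a=0.36$ one finds $D=2.89$ and $\sum_jq_j=1.74$. A larger cutoff gives a smaller $a$ at the same $D$. Thus $\sum_jq_j<2$ whenever $\Lambda\ge0.6$ TeV and $D\le2.8$.

The function $W'/z^4$ is decreasing and convex, and $1+qx\le z^{-q}$. On $0<x<1$ it follows that

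$$\min\{D,2.8\}\,z^6\le W'\le Dz^4,\qquad 0\le -W\le\min\{uz^5,\ zW'/5\},\tag{8}$$

$$W'\le\frac{5uz^4}{1-z^5},\qquad W'''\ge\frac{12W'}{z^2}.\tag{9}$$

Everything below also holds for $q_j=0$, that is, for the single operator $(\varphi^\dagger\varphi-v^2/2)^5$.

**Electroweak symmetry breaking.** For $x<1$ we have $\ell\le\frac12$, so $V_0(x)-V_0(1)\ge z^2-uz^5$. This is positive if $u<1$. Our solution will have $u<0.85$.

**Vacuum stability.** For $x>1$, Eq. (7) gives $W>0$, so the vacuum is at least as stable as in the SM. Moreover $\ell-\frac12\le(x-1)^2\ln x$. The point $\phi=v$ is therefore the global minimum of Eq. (2) for $\ln x<1/b$, or $\phi<9$ TeV.

## IV. Thermal effective potential and the electroweak phase transition

We use the full one-loop thermal functions and the daisy term of Ref. [1]. Normalized to vanish at the origin, the potential is

$$V=V_0+\Theta,\qquad \Theta=t\,\theta(\xi),\qquad t=\frac{T^4}{\rho_v},\qquad \xi=\frac\phi T.$$

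We also define $g=v^2T^2/\rho_v$, so that $t\xi^2=gx$. The temperature derivative is $T\partial_T\Theta=t\eta$, with $\eta=4\theta-\xi\theta'$. The function $\theta=\theta_0+\theta_d$ has two parts,

$$\theta_0=\frac1{2\pi^2}\sum_i n_i\sum_{l\ge1}\frac{(\pm1)^{l+1}}{l^4}\left[2-(l\mu_i)^2K_2(l\mu_i)\right],\tag{10}$$

$$\theta_d=-\frac1{4\pi}\left[(s+\Pi)^{3/2}-s^{3/2}-\Pi^{3/2}\right].\tag{11}$$

Here $\mu_i=m_i\xi/v$, $n_{W,Z,t}=6,3,12$, and the lower sign applies to the top quark. In the daisy term, $s=\bar g^2\xi^2/4$, $\Pi=11\bar g^2/6$ and $\bar g^2=0.3255$.

Let $f$ be the Bose or Fermi distribution. The derivatives of $\theta_0$ and $\eta_0$ with respect to $\xi^2$ are positive sums of $\int p^2dp\,f/E$ and $\int p^2dp\,f(1\pm f)$. Both decrease with the mass, so $\theta_0$ and $\eta_0$ are increasing and concave in $\xi^2$. An integration by parts also shows that the third derivative of $\theta_0$ in $\xi^2$ is positive.

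Chords therefore bound both functions from below. Summing Eq. (10), and its analogue for $\eta_0$ with the bracket $8-(l\mu_i)^3K_3(l\mu_i)$, gives these values, rounded down:

| $\xi$ | 2 | 3 | 4.2 |
|---|---|---|---|
| $\theta_0$ | 0.456 | 0.799 | 1.155 |
| $\eta_0$ | 1.135 | 2.21 | 3.52 |

For the daisy term, put $\gamma^2=s/(s+\Pi)$. Then $\partial\theta_d/\partial\xi^2=-0.00750\sqrt{(1-\gamma)/(1+\gamma)}$, and $\partial\eta_d/\partial\xi^2$ is $2+\gamma$ times this. Consequently

$$0\le-\theta_d\le\min\{0.0076\,\xi^2,\ 0.0204\,\xi\},\qquad 0\le-\eta_d\le0.0152\,\xi^2 .\tag{12}$$

We also use $\theta_0\le0.1677\xi^2$, the leading high-temperature term, and $\mu^3K_1(\mu)\le1.16$. For $T\ge5$ GeV and $x\le1.01$ these give

$$0\le\Theta\le0.1677\,gx,\qquad -0.0102\,\xi t\le x\,\partial_x\Theta\le0.64\,t.\tag{13}$$

The potential is increasing at $x=1.01$. For $T\le59$ GeV this follows from Eq. (13). For higher $T$ one has $\xi\le4.2$, where $\partial\theta_0/\partial\xi^2>0.028$ exceeds the daisy slope. We work on $0\le x\le1.01$ throughout.

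The least bounce action is given by the variational principle [14]

$$S=\inf_{I_V<0}\frac{2}{3\sqrt3}\frac{I_K^{3/2}}{\sqrt{-I_V}},\qquad I_K=\frac12\int(\nabla\phi)^2,\qquad I_V=\rho_v\int V,\tag{14}$$

with integrals over three-dimensional space. In particular, raising the potential raises $S$. The bounce obeys

$$\rho_v\int V=-\frac S2,\qquad \rho_v\int 2x\,\partial_xV=-3S,\qquad \rho_v\int t\eta=T\partial_TS.\tag{15}$$

These follow from stationarity under dilations [15], from stationarity under rescalings of $\phi$, and from differentiating the stationary action.

The nucleation temperature $T_n$ is the highest temperature with $S/T=140$. At $T_n$ we define

$$\frac\beta{H_*}=T\frac{d}{dT}\frac ST,\qquad \alpha=-\frac{V-t\eta/4}{35.12\,t}\bigg|_{x_b},\tag{16}$$

where $x_b$ is the broken minimum and $35.12=106.75\,\pi^2/30$. As is usual when defining $\beta$, we assume that $S$ is continuously differentiable where it is finite and non-zero. This holds when the least-action bounce is unique.

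Note that $\beta/H_*=35$ means $T\partial_TS=\frac54S$. We need five estimates.

**An upper bound on the action.** Insert the profile $x=e^{-r^2}$ in Eq. (14), and write $\langle F\rangle=\pi^{-3/2}\int F(e^{-r^2})\,d^3r$. We have $\langle x^n\rangle=n^{-3/2}$ and $\langle\ell\rangle=1.2045$. With Eq. (13),

$$S\le\frac{\pi^{3/2}v^3}{4\sqrt{\rho_v}}\left[1.812-0.1677g-\langle U\rangle\right]^{-1/2},$$

whenever the bracket is positive. So $S=140T$ requires

$$\langle U\rangle\ge1.812-0.1677g-\left(13.62\ \mathrm{GeV}/T\right)^2.\tag{17}$$

By Eq. (8), $\langle U\rangle\le D\langle1-z^5\rangle/5\le0.5707D$. The condition $S=140T$ thus implies

$$D>2.73,\ 2.55,\ 2.20\qquad\text{at}\qquad T=38,\ 59,\ 78\ \mathrm{GeV},\tag{18}$$

respectively.

**Lower bounds on the action.** The potential $\frac12m^2\phi^2-\lambda_3\phi^3$ has $S=4.85\,m^3/\lambda_3^2$ [16]. If $V\ge Ax-Bx^{3/2}$, it follows that $S\ge18700\,A^{3/2}B^{-2}$ GeV.

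We drop $\Theta\ge0$ and use Eq. (8), which gives $U\ge u(1-z^5)$ and $U\ge\min\{D,2.8\}(1-z^7)/7$. Then

$$u\ge0.82\ \Rightarrow\ V\ge0.6x-1.02x^{3/2}\ \Rightarrow\ S>8300\ \mathrm{GeV},\tag{19}$$

$$D\ge2.73\ \Rightarrow\ V\ge0.45x-2.1x^{3/2}\ \Rightarrow\ S>1270\ \mathrm{GeV}.\tag{20}$$

The middle steps compare elementary functions of one variable. After division by $x$, each difference is positive at both endpoints. Its only interior minimum exceeds $0.02$, and lies at $x\simeq0.67$ in the first case and $x\simeq0.26$ in the second.

**Hot transitions are fast.** We show that

$$T\partial_TS>\tfrac54S\qquad\text{for } T\ge78\ \mathrm{GeV},\quad D\ge2.2.\tag{21}$$

By Eq. (15) it suffices that $t\eta>-\frac5{12}\,2x\,\partial_xV$ at every $x$. Since $2x\,\partial_x\Theta=t(4\theta-\eta)$, this condition reads

$$\frac tx\left(\tfrac75\eta+4\theta\right)>4z+2b\ell'-2W'.\tag{22}$$

The table and Eq. (12) bound the bracket by $3.20$ at $\xi=2$ and by $8.63$ at $\xi=4.2$. At $T=78$ GeV the chords then show that the left side is at least $\min\{2.49,\ 1.24+0.5/x\}$. This lower bound improves with $T$, by concavity.

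For $x\le1$ the right side is at most $4z+2b\ell'-4.4z^6$. This function has its maximum $2.471$ at $x\simeq0.29$. For $x\ge0.4$ it lies more than $0.1$ below $1.24+0.5/x$. For $x>1$ the right side is negative. This proves Eq. (21).

**Slow transitions release a large vacuum energy.** Suppose that $T\partial_TS\le\frac54S$ and $59\le T/\mathrm{GeV}\le78$. Equation (15) gives $\int(4t\eta+2x\,\partial_xV+4V)\le0$, so the integrand is non-positive at some $x>0$. At that point,

$$U+\tfrac12xW'\le3x-2x^2+\tfrac b4\left(8x^2\ln x-10x^2+12x\right)-tY,\tag{23}$$

where $Y=\frac34\eta+2\theta$. The chords and Eq. (12) give $Y\ge\min_i(p_i+s_i\xi^2)$, with

$$(p_i,s_i)=(0,\ 0.414),\quad(0.569,\ 0.271),\quad(1.49,\ 0.169).$$

Suppose first that $x\ge2/7$. By Eq. (8), the left side of Eq. (23) is at least $u$. The bracket multiplying $b/4$ is below $2.14$. Maximizing the remaining quadratic in $x$ gives

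$$\Delta\ge\min_i\left[p_it+0.995-\tfrac18(3-s_ig)^2\right].\tag{24}$$

Since $t=0.03227g^2$, each entry divided by $t$ is a concave quadratic in $1/g$. Only the ends of a temperature interval need to be checked. At $T=59$, $70$ and $78$ GeV, Eq. (24) gives $\Delta/t\ge2.31$, $2.15$ and $1.89$.

Suppose now that $x<2/7$. By Eq. (8), the left side of Eq. (23) is at least $u[1-z^4(1-\frac72x)]$. This is at least $ux(6-8.75x)$, because $z^4\le1-2.5x$ here. Also $\xi<2.23$, so $tY\ge0.385gx$, and the term proportional to $b$ is at most $3bx$. Therefore

$$u\le\frac{3.415-0.385g-2x}{6-8.75x}\le\frac{2.844-0.385g}{3.5}.$$

This gives $\Delta\ge0.256+0.11g$. The ratio of this bound to $t$ decreases with $T$, and equals $2.6$ at 70 GeV and $1.91$ at 78 GeV.

In both cases $u<0.85$, and

$$\Delta/t\ge2.15\quad(59\text{–}70\ \mathrm{GeV}),\qquad \Delta/t\ge1.89\quad(70\text{–}78\ \mathrm{GeV}).\tag{25}$$

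**The strength measures the vacuum energy.** Assume $9\le T/\mathrm{GeV}\le78$, $u<0.85$ and $D\ge2.2$, with $D\ge2.55$ if $T\le59$ GeV. We first show that the bubble cannot stop in an intermediate minimum.

For $x\le0.015$, Eq. (8) gives $V/x\ge0.955\min\{D,2.8\}-2.277+\Theta/x$. This is positive, since $\Theta/x>0.18$ there when $T\ge59$ GeV. At the centre of the bounce both $V$ and $\partial_xV$ are negative, so the centre has $x>0.015$.

On $0.015\le x\le0.5$, Eqs. (9) and (11) give

$$x\,\partial_x^3V\ge26.4\,xz^4-2b-0.0068\,x^{-1/2}>0,$$

so $\partial_xV$ is convex there. On $0.5\le x\le1$, Eqs. (9) and (13) give

$$\partial_xV\le-2z+4.4z^4+0.64\,t/x.\tag{26}$$

The right side is convex, and it is negative at $x=0.5$ and at $x=0.87$. Hence $\partial_xV<0$ from the centre of the bounce up to $x=0.87$, and $x_b>0.87$.

Equation (16) can be written as

$$35.12\,t\,\alpha=\Delta-\left[V_0(x_b)-V_0(1)\right]-\tfrac12x_b\,\partial_x\Theta(x_b).$$

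If $x_b\le1$, Eq. (26) gives $z_b\le0.37t$. The bracket then lies between $0$ and $1.02z_b^2\le0.05t$, and the last term has magnitude at most $0.32t$. If $x_b>1$, stationarity makes $\partial_x\Theta$ negative, and Eq. (13) bounds the two corrections together by $0.15t$. Therefore

$$\left|\alpha-\frac{\Delta}{35.12\,t}\right|\le0.011.\tag{27}$$

## V. Gravitational waves

Following Ref. [1], we keep only sound waves, set the wall velocity to one, and evaluate the spectrum at $T_n$. The fit of Ref. [17], with the suppression for the finite lifetime of the source, gives

$$h^2\Omega^{\rm peak}=2.65\times10^{-6}\,\frac{H_*}\beta\left(\frac{100}{g_*}\right)^{1/3}K^2\min\left\{1,\ (8\pi)^{1/3}\frac{H_*}{\beta}\sqrt{\frac4{3K}}\right\},\tag{28}$$

where

$$K=\frac{\alpha^2}{(1+\alpha)(0.73+0.083\sqrt\alpha+\alpha)}.$$

The amplitude increases with $\alpha$. For $\beta/H_*=35$ and $g_*=106.75$, the peak frequency is $f_{\rm sw}=0.672\,(T_n/100\ \mathrm{GeV})$ mHz.

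Reference [1] prints $0.83$ in place of the standard coefficient $0.083$. Using that value lowers our bounds by at most about a third, and does not affect detectability.

### Analysis of detectability

We use the criterion of Ref. [1], a signal-to-noise ratio (SNR) above one with respect to the peak-integrated sensitivity. For one year of data, $\mathrm{SNR}=\Omega^{\rm peak}/\Omega_{\rm PIS}$. With $y=f_{\rm sw}/\mathrm{mHz}$, the LISA fit of Ref. [18] is

$$\begin{aligned}10^{14}h^2\Omega_{\rm PIS}={}&0.00358y^{-4}+0.326y^{-3}+1.20y^{-2}+2.48y^{-1}\\&+0.285y+0.0181y^2+0.0015y^3.\end{aligned}\tag{29}$$

This function decreases for $y<2$. In each temperature interval below, the worst case is therefore the smallest $\alpha$ combined with the lowest temperature.

## VI. Results

Fix $\Lambda\ge0.6$ TeV and impose Eq. (6). Our main result is that **there is a value of $D$ for which the vacuum is stable and**

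$$\delta\kappa_3=\delta\kappa_4=0,\qquad 9<\frac{T_n}{\mathrm{GeV}}<78,\qquad \frac\beta{H_*}=35,\qquad\alpha>0.042,\qquad \mathrm{SNR}_{\rm LISA}>2.4.\tag{30}$$

To prove it, fix $T$ between 9 and 78 GeV. As $D$ grows, $S$ increases continuously from zero, where there is no barrier, to infinity, where the origin becomes the global minimum. There is thus a unique $D(T)$ with $S=140T$.

Let $\mathcal B(T)$ be the value of $T\partial_T(S/T)$ on this curve. Differentiating $S/T=140$ along the curve gives

$$\mathcal B(T)=-D'(T)\,\partial_DS,\qquad \partial_DS>0.$$

Equations (18) and (20) give $D(9\ \mathrm{GeV})<2.73<D(38\ \mathrm{GeV})$, so $\mathcal B$ is negative somewhere between these temperatures. Equations (18) and (21) give $\mathcal B(78\ \mathrm{GeV})>35$. Let $T_n$ be the largest temperature below 78 GeV with $\mathcal B=35$, and choose $D=D(T_n)$.

Between $T_n$ and 78 GeV we have $\mathcal B>0$, so $D(T)$ decreases. For the chosen $D$, this means $S/T>140$ on that interval. Above 78 GeV, $S/T$ keeps growing by Eq. (21). So $T_n$ is indeed the nucleation temperature.

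The same monotonicity and Eq. (18) give $D>2.2$, and $D>2.55$ if $T_n\le59$ GeV. For $T_n\le59$ GeV, Eq. (19) gives $u<0.82$ and hence $\Delta>0.249$. For higher $T_n$, Eq. (25) applies. In either case $u<0.85$, so the vacuum is stable and Eq. (27) holds. Equations (27)–(29) then give:

| $T_n$ [GeV] | $\alpha\ge$ | $h^2\Omega^{\rm peak}\ge$ | $h^2\Omega_{\rm PIS}\le$ | SNR $\ge$ |
|---|---|---|---|---|
| 70–78 | 0.042 | $3.4\times10^{-13}$ | $1.41\times10^{-13}$ | 2.4 |
| 59–70 | 0.050 | $6.5\times10^{-13}$ | $1.94\times10^{-13}$ | 3.3 |
| 45–59 | 0.058 | $1.1\times10^{-12}$ | $3.4\times10^{-13}$ | 3.2 |
| 20–45 | 0.19 | $4.0\times10^{-11}$ | $2.3\times10^{-12}$ | 17 |
| 9–20 | 5 | $4.2\times10^{-9}$ | $2.2\times10^{-11}$ | 190 |

This proves Eq. (30). By continuity, the signal remains detectable for nearby parameter values.

The bounds locate the measure fairly precisely. For $\Lambda=1$ TeV, the conditions $D>2.2$ and $u<0.85$, together with $u\ge D/(5+\sum_jq_j)$, give $0.249<a<0.29$. Equivalently,

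$$2.3<c_1<2.9,\qquad5.4<c_2<6.8,\qquad8.4<c_3<10.8.$$

These values are comparable to the coefficients scanned in Ref. [1].

The bound on the signal is probably far from sharp, since we replaced integrals by pointwise extremes. As an indication only, treat Eq. (17) as an equality for $q_j=0$. This gives $T_n\approx40$ GeV, $\alpha\approx0.6$ and an SNR of order $10^3$. That estimate is not part of the proof.

Our bounds also show when the correlation of Ref. [1] survives, because Eq. (17) holds for any measure of the form (1). Let $|a_j|\le\hat a<1$ and $N=\sum_jN_j$. We have $\langle1-z^3\rangle=2.132$, and $\langle1-z^n\rangle\le0.631n$ for $n\ge4$. The one-loop SM trilinear is $\kappa_3=1-2b/3$. For $20\le T_n/\mathrm{GeV}\le80$ it follows that

$$\kappa_3\ge2.06-0.6\,kN\frac{\hat a^4}{1-\hat a}.\tag{31}$$

The lower edge found in Ref. [1] is thus recovered, for any signs, when the logarithms are well approximated by their dimension-six term. Our measure lies outside that regime, although its metric is of the same order in $1/\Lambda$.

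## VII. Conclusions

We have extended the functional measure to all SM fields and constructed a regular measure with a stable vacuum and SM values of the cubic and quartic Higgs couplings. In the framework of Ref. [1], it nevertheless produces a signal detectable by LISA. The expected general correlation between the signal and these couplings therefore fails, even when only the potential is modified. GW detectors can probe measures that remain invisible in both couplings at any precision.

What the signal measures is the vacuum energy. By Eq. (27), $T_n$ and $\alpha$ determine $\Delta$ to about 10% when $\alpha\simeq0.1$, and better for stronger transitions. This makes quantitative, for our family, the role of vacuum uplifting emphasized in Ref. [12]. The first self-coupling to change is the quintic one, through the term $4w_5m_h^2h^5/v^3$.

The construction requires tuning. Two ratios of coefficients are fixed by Eq. (6), and $D$ lies near the metastability boundary, as does the LISA region of Ref. [1]. The classical quartic coupling is largely cancelled by the measure. It is about 2 for $\Lambda=0.6$ TeV and 6–8 for $\Lambda=1$ TeV, so low cutoffs are the most credible.

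The proof also inherits the approximations of Ref. [1]. It omits Higgs and Goldstone loops. Their zero-temperature effect on the two couplings can be absorbed by retuning the $a_j$, but their thermal effect may be sizeable and we have not bounded it. The wall velocity is assumed, percolation is not computed, astrophysical foregrounds are neglected, and the sound wave fit is extrapolated if $\alpha$ is large. Finally, the proven SNR exceeds the threshold of Ref. [1], but not the frequently used value of 10. Confirming the much larger estimated signal requires a numerical calculation of the bounce.
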